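\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\g{\mathfrak g}

\title[Conjugation of cuspidal supports]{On the conjugation of cuspidal supports for\\ $GL_m$ over a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a number field. Grobner and Raghuram showed that, for coefficients of regular highest weight, $\Aut(\C)$ respects the decomposition of the cohomology of $GL_m/D$ along cuspidal supports. We give a short proof by induction on $m$, which works for every highest weight. The summands are recognized by their Hecke eigenvalues, and the cuspidal case is deduced from the non-cuspidal one. The proof does not use interior or boundary cohomology, and it does not compute any Eisenstein cohomology.
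\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}
Let $F$ be a number field and $D$ a central division algebra of dimension $d^2$ over $F$. Put $G'=GL_m/D$ and $G=GL_n/F$, where $n=dm$. A highest weight representation $E_\mu$ of $G'_\infty$ gives rise to a sheaf $\mathcal E_\mu$ on the adelic locally symmetric space $S_{G'}$. By Franke \cite{franke} and Franke--Schwermer \cite{schwfr}, its cohomology is a direct sum
$$H^q(S_{G'},\mathcal E_\mu)=\bigoplus_\varphi H^q_\varphi(G',E_\mu).$$
Here $\varphi$ runs through the cuspidal supports, that is, the associate classes of pairs $(P',\Pi')$ made of a parabolic $F$-subgroup and a cuspidal automorphic representation of its Levi factor. This decomposition is analytic in origin. Topology, for its part, attaches to each $\sigma\in\Aut(\C)$ a $\sigma$-linear bijection
$$\sigma^*:H^q(S_{G'},\mathcal E_\mu)\longrightarrow H^q(S_{G'},{}^\sigma\!\mathcal E_\mu).$$

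For $D=F$ the two structures are compatible, by Clozel \cite[Thm.\ 3.13]{clozel}, Franke \cite[Thm.\ 20]{franke} and Franke--Schwermer \cite[Thm.\ 4.3]{schwfr}. The central result of Grobner--Raghuram \cite[Thm.\ 1.3]{GR} extends these three theorems to arbitrary $D$, provided that $\mu$ is regular. Our purpose is to give a simpler proof of that result. The proof has no use for regularity, and so yields the following statement, cf.\ Thm.\ \ref{thm:main}. We write $\rho_{P'}$ for the square root of the modulus character of $P'(\A)$.

\begin{thm}\label{thm:intro}
Let $E_\mu$ be any highest weight representation of $G'_\infty$ and let $\sigma\in\Aut(\C)$. Let $\varphi$ be a cuspidal support whose infinitesimal character is that of $E_\mu^{\sf v}$, as is the case whenever $H^q_\varphi(G',E_\mu)\neq0$. Choose a representative $(P',\Pi')$, with Levi factor $L'$.

Then $\Pi'\otimes\rho_{P'}$ is cohomological. Exactly one cuspidal automorphic representation $\Xi'$ of $L'(\A)$ has finite part ${}^\sigma\Pi'_f\otimes{}^\sigma\!\rho_{P',f}$, and $\Xi'$ is cohomological. The class ${}^\sigma\!\varphi$ of $(P',\Xi'\otimes\rho_{P'}^{-1})$ depends only on $\varphi$ and $\sigma$, and for all $q$
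$$\sigma^*\big(H^q_\varphi(G',E_\mu)\big)=H^q_{{}^\sigma\!\varphi}(G',{}^\sigma\!E_\mu).$$
\end{thm}

In particular, the associate class of $P'$ is preserved. If the summand is non-zero, the last equality characterizes ${}^\sigma\!\varphi$.

The proof in \cite{GR} begins with cusp forms. Interior cohomology shows that the conjugate of a cuspidal representation is square-integrable, regularity makes it tempered at infinity, and a theorem of Wallach makes it cuspidal. The other summands are then computed by means of \cite[Thm.\ 19]{franke} and the cohomology of induced representations. Finally, they are compared with the cohomology of the Borel--Serre boundary strata.

We reverse this order, and all of these steps drop out. Each summand is a generalized eigenspace of the unramified Hecke operators, so $\sigma^*$ carries summands to summands. If $P'\neq G'$, the theorem for smaller $m$ exhibits a support on the same parabolic subgroup with the conjugate eigenvalues. Thus non-cuspidal summands go to non-cuspidal summands. The same is true for $\sigma^{-1}$, and hence cuspidal summands go to cuspidal summands. The three split theorems quoted above are not used; they are reproved as the case $D=F$.

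Apart from the decomposition, which is needed to state the theorem, we rely on two groups of published results, neither of which involves $\Aut(\C)$. One is a local theorem of Salamanca-Riba and Vogan--Zuckerman (Thm.\ \ref{thm:SR}). The other consists of the Jacquet--Shalika theorem and the global Jacquet--Langlands correspondence (Thms.\ \ref{thm:JS} and \ref{thm:JL}). For regular weights one can make do with less, see Rem.\ \ref{rem:regular}.

Several ideas below come from earlier work. Separating pieces of cohomology by Hecke eigenvalues, through the theorem of Jacquet--Shalika, is the method of the split case \cite{clozel,franke,schwfr}. Reading off the weight of a Levi factor from the infinitesimal character is standard, see for instance \cite[\S 2.4]{ten}. Lem.\ \ref{lem:rigid} is due to Badulescu \cite{ioan} and Badulescu--Renard \cite[Prop.\ 1.6(b)]{BR}, and we include its short proof. The transfer of supports used in that proof also underlies the work of Grbac--Grobner \cite{GG}. Closest to this note, after \cite{GR}, is Droschl \cite{droschl}, where $D$ is non-split at all archimedean places. For his application to $GL_2$ over a quaternion algebra, he proves that conjugates remain cuspidal when the Jacquet--Langlands transfer is residual, by combining the argument of \cite{GR} with the classification of the residual spectrum. He also uses Salamanca-Riba's theorem, essentially in the form of our Lem.\ \ref{lem:coh}, within an argument that he attributes to Grobner. What we add is the induction of Section \ref{sect:main}, which treats all supports together.

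In Section \ref{sect:JL} we also recover the results of \cite[Thms.\ 1.1 and 1.4]{GR} on regular algebraic representations, and the equality of rationality fields in \cite[Thm.\ 1.5]{GR}. We do not revisit the rational structures or the explicit archimedean classification in that paper.

\section{The groups and their cohomological representations}
\subsection{The groups}
We write $G'_m$ for $G'$ when $m$ varies, and $|\cdot|$ for the adelic absolute value of the reduced norm on any of these groups. Let $Z'$ be the center of $G'$ and $G'_\infty=G'(F\otimes_\Q\R)$, with Lie algebra $\g'_\infty$. Let $K'^\circ_\infty$ be the identity component of the product of $Z'_\infty$ with a maximal compact subgroup of $G'_\infty$.

A \emph{discrete series} representation of $G'(\A)$ is an irreducible constituent of the discrete spectrum, twisted by $|\cdot|^s$ for some $s\in\C$. Cuspidal representations are allowed the same twists. Parabolic induction is normalized unless we say otherwise.

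\subsection{Weights and infinitesimal characters}
For each embedding $\iota:F\to\C$ fix an isomorphism $D\otimes_{F,\iota}\C\cong M_d(\C)$, so that $\g'_\infty\otimes_\R\C=\bigoplus_\iota\mathfrak{gl}_n(\C)$. A \emph{highest weight} is a family $\mu=(\mu_\iota)_\iota$ of non-increasing vectors $\mu_\iota\in\Z^n$. It is \emph{regular} if these vectors are strictly decreasing. We denote by $E_\mu$ the corresponding irreducible algebraic representation.

An infinitesimal character is given, for each $\iota$, by a vector in $\C^n$ up to permutation. It includes the action of the Lie algebra of $Z'_\infty$. The infinitesimal character of the contragredient $E_\mu^{\sf v}$ is $-(\mu_\iota+\rho_n)$, where
$$\rho_n=\left(\tfrac{n-1}2,\tfrac{n-3}2,\dots,\tfrac{1-n}2\right).$$

\subsection{$(\g'_\infty,K'^\circ_\infty)$-cohomology}
A representation $\pi$ of $G'(\A)$ is \emph{cohomological with respect to $E_\mu$} if $H^*(\g'_\infty,K'^\circ_\infty,\pi_\infty\otimes E_\mu)\neq0$. For a product of groups $G'_{m_i}$, this notion and those above are understood factor by factor.

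\begin{thm}[{\cite[Thm.\ 1.8]{salam} and \cite[Thm.\ 5.5]{vozu}}]\label{thm:SR}
Let $H$ be a connected semisimple Lie group with finite center, $\mathfrak h$ its Lie algebra and $C$ a maximal compact subgroup. Let $E$ be an irreducible finite-dimensional representation of $H$. If $X$ is an irreducible unitary $(\mathfrak h,C)$-module with the infinitesimal character of $E^{\sf v}$, then $H^*(\mathfrak h,C,X\otimes E)\neq0$.
\end{thm}

\begin{lem}\label{lem:coh}
A discrete series representation $\pi$ of $G'(\A)$ is cohomological with respect to $E_\mu$ if and only if $\pi_\infty$ has the infinitesimal character of $E_\mu^{\sf v}$.
\end{lem}
\begin{proof}
Necessity is Wigner's lemma \cite[I, Thm.\ 5.3]{bowa}. For the converse, let $H\subset G'_\infty$ be the kernel of the reduced norm. It is a product of groups $SL_n(\R)$, $SL_n(\C)$ and $SL_{n/2}(\HH)$, hence connected, and $K'^\circ_\infty=CZ'^\circ_\infty$ with $C$ maximal compact in $H$. By hypothesis $Z'^\circ_\infty$ acts trivially on $\pi_\infty\otimes E_\mu$. Therefore
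$$H^*(\g'_\infty,K'^\circ_\infty,\pi_\infty\otimes E_\mu)=H^*(\mathfrak h,C,\pi_\infty\otimes E_\mu).$$
The representation $\pi_\infty$ is unitary up to a twist which is trivial on $H$, and $HZ'^\circ_\infty$ has finite index in $G'_\infty$. So $\pi_\infty$ is a finite direct sum of irreducible unitary $(\mathfrak h,C)$-modules, and Thm.\ \ref{thm:SR} applies to each of them.
\end{proof}

\section{Generalities on cuspidal supports and automorphic cohomology}
\subsection{Cuspidal supports}
Let $P'$ be the block upper triangular subgroup with Levi factor $L'=G'_{m_1}\times\dots\times G'_{m_r}$, and let $\Pi'=\pi_1\otimes\dots\otimes\pi_r$ be a cuspidal representation of $L'(\A)$. Two such pairs $(P',\Pi')$ are associate exactly when they differ by a permutation of the factors. A \emph{cuspidal support} is thus a multiset $\varphi=\{\pi_1,\dots,\pi_r\}$.

The infinitesimal character of $\varphi$ is by definition that of $\Ind_{P'_\infty}^{G'_\infty}\Pi'_\infty$. It is obtained by juxtaposing those of the $\pi_{i,\infty}$. We let $\Phi_\mu$ be the set of supports having the infinitesimal character of $E_\mu^{\sf v}$.

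A highest weight $\nu$ of $L'$ is a family of vectors $\nu_\iota\in\Z^n$ which are non-increasing within each of the $r$ blocks, of lengths $n_i=dm_i$.

\begin{lem}\label{lem:levi}
The class $\varphi$ of $(P',\Pi')$ lies in $\Phi_\mu$ if and only if $\Pi'\otimes\rho_{P'}$ is cohomological with respect to some $E_\nu$ for which
\begin{equation}\label{eq:perm}
\nu_\iota+\rho_n\ \text{ is a permutation of }\ \mu_\iota+\rho_n\quad\text{for every }\iota.
\end{equation}
\end{lem}
\begin{proof}
Let $\Lambda_\iota\in\C^n$ be the infinitesimal character of $\Pi'_\infty$ at $\iota$, defined up to permutations within the blocks. Put $\rho_{\underline n}=(\rho_{n_1},\dots,\rho_{n_r})$. The differential of $\rho_{P'}$ is $\rho_n-\rho_{\underline n}$ at every $\iota$. Hence $\Pi'\otimes\rho_{P'}$ has infinitesimal character $\Lambda_\iota+\rho_n-\rho_{\underline n}$, while that of $E_\nu^{\sf v}$ is $-(\nu_\iota+\rho_{\underline n})$. By Lem.\ \ref{lem:coh}, $\Pi'\otimes\rho_{P'}$ is therefore cohomological with respect to $E_\nu$ if and only if
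$$-\Lambda_\iota=\nu_\iota+\rho_n\quad\text{for every $\iota$, up to permutations within the blocks.}$$
On the other hand, $\varphi\in\Phi_\mu$ means that each $-\Lambda_\iota$ is a permutation of $\mu_\iota+\rho_n$. This proves that the condition is sufficient.

If $\varphi\in\Phi_\mu$, the entries of $-\Lambda_\iota$ are distinct elements of $\frac{n-1}2+\Z$. Arrange them in decreasing order in each block. Then $\nu_\iota:=-\Lambda_\iota-\rho_n$ defines a highest weight of $L'$ with the required properties.
\end{proof}

\subsection{The decomposition of cohomology}\label{sect:dec}
Let $S_{G'}=G'(F)\backslash G'(\A)/K'^\circ_\infty$. Its cohomology $H^q(S_{G'},\mathcal E_\mu)$, taken as the direct limit over all finite levels, is a smooth $G'(\A_f)$-module.

Let $\varphi\in\Phi_\mu$ be represented by $(P',\Pi')$. A vector $f\in\Ind_{P'(\A)}^{G'(\A)}\Pi'$, finite under a maximal compact subgroup, extends to a flat section $f_s$ of the representations induced from $\bigotimes_i\pi_i|\cdot|^{s_i}$, where $s\in\C^r$ and $\sum n_is_i=0$. Let $E(f,s)$ be its Eisenstein series. The space $\mathcal A_\varphi$ is spanned by the Taylor coefficients at $s=0$ of the products $p(s)E(f,s)$, where $p$ is a polynomial which makes the product holomorphic near $0$, cf.\ \cite[1.3]{schwfr}. Put
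$$H^q_\varphi(G',E_\mu)=H^q(\g'_\infty,K'^\circ_\infty,\mathcal A_\varphi\otimes E_\mu).$$
This is the space called $H^q_{\{P'\},\varphi_{P'}}(G',E_\mu)$ in \cite{GR}. Supports outside $\Phi_\mu$ do not contribute.

\begin{thm}[{\cite[Thm.\ 18]{franke} and \cite[Thm.\ 1.4]{schwfr}}]\label{thm:FS}
As a $G'(\A_f)$-module,
$$H^q(S_{G'},\mathcal E_\mu)=\bigoplus_{\varphi\in\Phi_\mu}H^q_\varphi(G',E_\mu).$$
\end{thm}

If $\varphi=\{\pi\}$ has a single member, then $\mathcal A_\varphi\cong\pi$ by multiplicity one \cite[Thm.\ 1.4(b)]{BR}, so that
\begin{equation}\label{eq:cusp}
H^q_{\{\pi\}}(G',E_\mu)\cong H^q(\g'_\infty,K'^\circ_\infty,\pi_\infty\otimes E_\mu)\otimes\pi_f.
\end{equation}

\subsection{The $\sigma$-twist}
Let $\sigma\in\Aut(\C)$. The twist of a representation $V$ of a $p$-adic or finite adelic group is ${}^\sigma V=V\otimes_{\C,\sigma}\C$. It is characterized by the existence of an equivariant $\sigma$-linear bijection $V\to{}^\sigma V$, and it is compatible with restricted tensor products.

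For a highest weight of $G'$ or of $L'$ we put $({}^\sigma\!\mu)_\iota=\mu_{\sigma^{-1}\iota}$ and ${}^\sigma\!E_\mu=E_{{}^\sigma\!\mu}$. Extension of scalars along $\sigma$ carries $D\otimes_{F,\iota}\C$ to $D\otimes_{F,\sigma\iota}\C$. By the Skolem--Noether theorem it respects our identifications with $M_d(\C)$ up to conjugation. Hence $E_\mu\otimes_{\C,\sigma}\C\cong{}^\sigma\!E_\mu$ as $G'(F)$-modules. The resulting map of sheaves induces the bijection $\sigma^*$ of the introduction. We shall use only that $\sigma^*$ is $\sigma$-linear, $G'(\A_f)$-equivariant and degree-preserving.

\section{Cuspidal supports and their Hecke eigenvalues}
\subsection{Eigensystems}
For almost all finite places $v$ we have $G'(F_v)=GL_n(F_v)$, with maximal compact subgroup $K_v=GL_n(\mathcal O_v)$. Let $\mathcal H_v$ be the ring of compactly supported, $K_v$-bi-invariant, \emph{integer-valued} functions, with $K_v$ given volume one. On the $K_v$-fixed vectors of any representation, an element of $\mathcal H_v$ acts as a finite integral combination of group elements.

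\begin{defn}
An \emph{eigensystem} is a family $\lambda$ of ring homomorphisms $\lambda_v:\mathcal H_v\to\C$, given for almost all $v$. Two families are identified if they agree for almost all $v$.

For a smooth $G'(\A_f)$-module $V$, let $V[\lambda]$ be the space of vectors $x$ with the following property: for almost all $v$ and every $T\in\mathcal H_v$, some power of $T-\lambda_v(T)$ annihilates $x$. The exceptional places may depend on $x$.
\end{defn}

Put $\sigma\lambda=(\sigma\circ\lambda_v)_v$. As $\sigma^*$ is $\sigma$-linear and commutes with each $T\in\mathcal H_v$, we have
\begin{equation}\label{eq:transport}
\sigma^*\big(H^q(S_{G'},\mathcal E_\mu)[\lambda]\big)=H^q(S_{G'},{}^\sigma\!\mathcal E_\mu)[\sigma\lambda].
\end{equation}

A support $\varphi$, represented by $(P',\Pi')$, has an eigensystem $\lambda_\varphi$, given by the action of $\mathcal H_v$ on the line of $K_v$-fixed vectors in $\Ind_{P'(F_v)}^{G'(F_v)}\Pi'_v$. Its Satake parameters are the union of those of the $\pi_{i,v}$, so it does not depend on the representative.

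\subsection{The eigensystem determines the support}
We begin with the split case.

\begin{thm}[{\cite[Thm.\ 4.4]{JS}}]\label{thm:JS}
Two cuspidal supports of $GL_n/F$ with the same eigensystem are equal.
\end{thm}

By \cite{MW}, the discrete series representations of the split general linear groups are the representations $MW(\tau,k)$, indexed by a cuspidal representation $\tau$ and an integer $k\geq1$. The cuspidal support of $MW(\tau,k)$ is the \emph{segment}
$$\big\{\tau|\cdot|^{\frac{k-1}2},\ \tau|\cdot|^{\frac{k-3}2},\ \dots,\ \tau|\cdot|^{\frac{1-k}2}\big\}.$$

\begin{thm}[{\cite[Thm.\ 1.4 and Prop.\ 1.5]{BR}}]\label{thm:JL}
For every $m$ there is an injection $JL$ from the discrete series of $G'_m(\A)$ to the discrete series of $GL_{dm}(\A)$. It commutes with twists by $|\cdot|^s$, and $JL(\pi)_v\cong\pi_v$ wherever $D$ splits.

For $\tau$ cuspidal, there is a least integer $k=k(\tau)$ such that $MW(\tau,k)$ lies in the image of $JL$. A discrete series representation $\pi$ is cuspidal if and only if $JL(\pi)$ is of the form $MW(\tau,k(\tau))$.
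\end{thm}

\begin{lem}\label{lem:rigid}
Two cuspidal supports $\varphi,\psi$ of $G'$ with $\lambda_\varphi=\lambda_\psi$ are equal.
\end{lem}
\begin{proof}
For $\pi$ cuspidal, let $\Delta(\pi)$ be the segment of $JL(\pi)$. Since $k(\tau)$ is unchanged when $\tau$ is twisted by $|\cdot|^s$, the first member of $\Delta(\pi)$ determines the length of $\Delta(\pi)$. Hence it determines $JL(\pi)$, and so $\pi$.

By Thm.\ \ref{thm:JS}, the multisets $\sum_{\pi\in\varphi}\Delta(\pi)$ and $\sum_{\pi\in\psi}\Delta(\pi)$ coincide. Each of their members is the twist of a unitary representation by $|\cdot|^e$ for a unique real $e$. Choose a member with $e$ maximal. On either side it must be the first member of a segment, so $\varphi$ and $\psi$ have a member in common. Cancel its segment from both sums and repeat.
\end{proof}

\subsection{The summands as eigenspaces}

\begin{prop}\label{prop:eigen}
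For every eigensystem $\lambda$,
$$H^q(S_{G'},\mathcal E_\mu)[\lambda]=\begin{cases}H^q_\varphi(G',E_\mu)&\text{if $\lambda=\lambda_\varphi$ with $\varphi\in\Phi_\mu$,}\\ 0&\text{if there is no such $\varphi$.}\end{cases}$$
\end{prop}
\begin{proof}
Let $f$ and $p$ be as in Section \ref{sect:dec}. For almost all $v$ the vector $f$ is fixed by $K_v$. An element $T\in\mathcal H_v$ then multiplies $f_s$, and hence $E(f,s)$, by a holomorphic function $c(s)$ with $c(0)=\lambda_{\varphi,v}(T)$. Thus
$$\big(T-\lambda_{\varphi,v}(T)\big)^N\,p(s)E(f,s)=\big(c(s)-c(0)\big)^N\,p(s)E(f,s).$$
The right side vanishes to order at least $N$ at $s=0$. So the operator on the left annihilates all Taylor coefficients of order less than $N$, which shows that $\mathcal A_\varphi=\mathcal A_\varphi[\lambda_\varphi]$. A cochain involves only finitely many automorphic forms, and therefore
$$H^q_\varphi(G',E_\mu)\subseteq H^q(S_{G'},\mathcal E_\mu)[\lambda_\varphi].$$

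Now let $x\in H^q(S_{G'},\mathcal E_\mu)[\lambda]$, with components $x_\varphi$ as in Thm.\ \ref{thm:FS}. The projections are equivariant, so $x_\varphi$ belongs to both $\lambda$ and $\lambda_\varphi$. If these eigensystems are distinct, they differ at infinitely many places. Then $x_\varphi$ is annihilated by two coprime polynomials in a suitable $T$, and $x_\varphi=0$. By Lem.\ \ref{lem:rigid}, at most one $\varphi$ has $\lambda_\varphi=\lambda$.
\end{proof}

\section{The action of $\Aut(\C)$ on automorphic cohomology}\label{sect:main}

The next theorem contains Thm.\ \ref{thm:intro}. Its third part characterizes ${}^\sigma\!\varphi$ even when the corresponding summand vanishes.

\begin{thm}\label{thm:main}
Let $\mu$ be a highest weight of $G'$ and $\sigma\in\Aut(\C)$. Let $\varphi\in\Phi_\mu$ be represented by $(P',\Pi')$.
\begin{enumerate}
\item[(i)] $\Pi'\otimes\rho_{P'}$ is cohomological with respect to some $E_\nu$ satisfying \eqref{eq:perm}.
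\item[(ii)] There is a unique cuspidal representation $\Xi'$ of $L'(\A)$ with $\Xi'_f\cong{}^\sigma(\Pi'\otimes\rho_{P'})_f$. It is cohomological with respect to ${}^\sigma\!E_\nu$.
\item[(iii)] The class ${}^\sigma\!\varphi$ of $(P',\Xi'\otimes\rho_{P'}^{-1})$ lies in $\Phi_{{}^\sigma\!\mu}$, and it is the only support with eigensystem $\sigma\lambda_\varphi$.
\item[(iv)] For every $q$, the map $\sigma^*$ carries $H^q_\varphi(G',E_\mu)$ bijectively onto $H^q_{{}^\sigma\!\varphi}(G',{}^\sigma\!E_\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Lem.\ \ref{lem:levi}. Uniqueness in (ii) follows from Lem.\ \ref{lem:rigid}, applied to each factor of $L'$, and uniqueness in (iii) is that lemma itself.

\smallskip
\emph{Step 1: for given $\varphi$ and $\sigma$, {\rm(ii)} implies {\rm(iii)} and {\rm(iv)}.}
Since $\sigma$ merely permutes the embeddings $\iota$, condition \eqref{eq:perm} also holds for ${}^\sigma\!\nu$ and ${}^\sigma\!\mu$. So ${}^\sigma\!\varphi\in\Phi_{{}^\sigma\!\mu}$ by Lem.\ \ref{lem:levi}.

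At a finite place $v$, the representations induced from $\Pi'_v$ and from $\Xi'_v\otimes\rho_{P',v}^{-1}$ are the \emph{unnormalized} inductions of $\Pi'_v\otimes\rho_{P',v}$ and of $\Xi'_v$. By (ii) there is an equivariant $\sigma$-linear bijection $t:\Pi'_v\otimes\rho_{P',v}\to\Xi'_v$. Then $h\mapsto t\circ h$ is an equivariant $\sigma$-linear bijection between the induced representations. Restricting it to the $K_v$-fixed lines gives $\lambda_{{}^\sigma\!\varphi}=\sigma\lambda_\varphi$. This proves (iii). Part (iv) follows from \eqref{eq:transport} and Prop.\ \ref{prop:eigen}.

\smallskip
It remains to prove (ii). We argue by induction on $m$, for all $\mu$, $\sigma$ and $\varphi$ at once.

\smallskip
\emph{Step 2: the case $P'\neq G'$.}
This case does not occur for $m=1$. By (i), the $i$-th factor of $\Pi'\otimes\rho_{P'}$ is a cuspidal representation of $G'_{m_i}(\A)$ which is cohomological with respect to the $i$-th block of $\nu$. As $m_i<m$, the induction hypothesis applies to the support consisting of this factor alone. Let $\Xi'$ be the tensor product of the resulting cuspidal representations. It satisfies (ii). In view of Step 1, the theorem now holds for every support of $G'$ with at least two members, every weight and every automorphism of $\C$.

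\smallskip
\emph{Step 3: the case $P'=G'$.}
Here $\varphi=\{\Pi'\}$, $\rho_{P'}=1$ and $\nu=\mu$. By (i) and \eqref{eq:cusp}, there is a degree $q$ in which $H^q_\varphi(G',E_\mu)$ is a non-zero direct sum of copies of $\Pi'_f$. By \eqref{eq:transport} and Prop.\ \ref{prop:eigen},
$$\sigma^*\big(H^q_\varphi(G',E_\mu)\big)=H^q_\psi(G',{}^\sigma\!E_\mu)$$
for some $\psi\in\Phi_{{}^\sigma\!\mu}$ with $\lambda_\psi=\sigma\lambda_\varphi$.

Suppose that $\psi$ has at least two members. Step 2, applied to $\psi$ and $\sigma^{-1}$, yields a support with at least two members and with eigensystem $\sigma^{-1}\lambda_\psi=\lambda_\varphi$. This contradicts Lem.\ \ref{lem:rigid}, because $\varphi$ has only one member.

So $\psi=\{\Xi'\}$ for a cuspidal representation $\Xi'$ of $G'(\A)$. By \eqref{eq:cusp}, the module
$$H^q(\g'_\infty,K'^\circ_\infty,\Xi'_\infty\otimes{}^\sigma\!E_\mu)\otimes\Xi'_f$$
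is a non-zero direct sum of copies of ${}^\sigma\Pi'_f$. Hence $\Xi'_f\cong{}^\sigma\Pi'_f$, and $\Xi'$ is cohomological with respect to ${}^\sigma\!E_\mu$. This is (ii).
\end{proof}

\section{Results on regular algebraic representations}\label{sect:JL}
\subsection{}
Nothing in this section is needed for Thm.\ \ref{thm:main}. If $\Pi'$ is cuspidal and cohomological, we write ${}^\sigma\Pi'$ for the representation $\Xi'$ found in Step 3. The \emph{rationality field} $\Q(\Pi'_f)$ is the fixed field of those $\sigma$ for which ${}^\sigma\Pi'_f\cong\Pi'_f$.

Let $\Pi'$ be any discrete series representation of $G'(\A)$. At an archimedean place $v$, the characters of $\Pi'_v$ and $JL(\Pi')_v$ agree up to sign on matching regular elements \cite[Thms.\ 1.2 and 1.4]{BR}. The infinitesimal character can be read off from the exponents in Harish-Chandra's local expression for a character. So $\Pi'_\infty$ and $JL(\Pi')_\infty$ have the same infinitesimal character.

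Following \cite{clozel,GR}, one calls $\Pi'$ and $JL(\Pi')$ \emph{regular algebraic} if this infinitesimal character consists, at each $\iota$, of $n$ distinct elements of $\frac{n-1}2+\Z$.

\begin{cor}\label{cor:JL}
A discrete series representation $\Pi'$ of $G'(\A)$ is regular algebraic if and only if it is cohomological. If this holds and $JL(\Pi')$ is cuspidal, then:
\begin{enumerate}
\item[(i)] $\Pi'_\infty$ is essentially tempered.
\item[(ii)] $\Pi'$ is cuspidal. For all $\sigma$, the representation ${}^\sigma\Pi'$ is regular algebraic, and $JL({}^\sigma\Pi')$ is the cuspidal representation ${}^\sigma\!JL(\Pi')$.
\item[(iii)] $\Q(\Pi'_f)=\Q(JL(\Pi')_f)$.
\end{enumerate}
\end{cor}
\begin{proof}
Being regular algebraic means having the infinitesimal character of some $E_\mu^{\sf v}$, so the equivalence is Lem.\ \ref{lem:coh}. Put $\Pi=JL(\Pi')$.

(i) Let $v$ be archimedean, and write the restriction to $\C^*$ of the Langlands parameter of $\Pi_v$ as $\bigoplus_j z^{a_j}\bar z^{b_j}$. Clozel's purity lemma \cite[Lem.\ 4.9]{clozel} says that $a_j+b_j$ is independent of $j$. Thus $\Pi_v$ is essentially tempered, which settles the split places.

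Let $v$ be non-split. A one-dimensional summand of the parameter has $a_j=b_j$. Since the $a_j$ are distinct there is at most one such summand, and since $n$ is even there is none. Up to a twist, $\Pi_v$ is therefore induced from a unitary discrete series representation of $GL_2(\R)^{n/2}$. The local transfer commutes with induction \cite[\S1.3]{BR}. Up to the same twist, $\Pi'_v$ is hence induced from an irreducible unitary representation of $GL_1(\HH)^{n/2}$. This group is compact modulo its center, so $\Pi'_v$ is essentially tempered.

(ii) $\Pi'$ is cuspidal by Thm.\ \ref{thm:JL}. Apply Thm.\ \ref{thm:main} to $G'$ and to $G$. The representations ${}^\sigma\Pi'$ and ${}^\sigma\Pi$ are cuspidal and cohomological, hence regular algebraic. Both have eigensystem $\sigma\lambda$, where $\lambda$ is the common eigensystem of $\Pi'$ and $\Pi$. By Thm.\ \ref{thm:JS}, the segment of $JL({}^\sigma\Pi')$ is $\{{}^\sigma\Pi\}$.

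(iii) By Lem.\ \ref{lem:rigid}, each of the conditions ${}^\sigma\Pi'_f\cong\Pi'_f$ and ${}^\sigma\Pi_f\cong\Pi_f$ is equivalent to $\sigma\lambda=\lambda$.
\end{proof}

\subsection{The case of regular weights}

\begin{rem}\label{rem:regular}
Under the regularity hypothesis of \cite{GR}, one can dispense with both Thm.\ \ref{thm:SR} and the second half of Thm.\ \ref{thm:JL}. Regularity means that the entries of each $\mu_\iota+\rho_n$ differ by at least $2$. This passes to ${}^\sigma\!\mu$ and to the blocks of $\nu$, so the induction meets regular weights only.

Let $\pi$ be cuspidal, with the infinitesimal character attached to such a weight. For $k\geq2$, the infinitesimal character of $MW(\tau,k)$ has two entries differing by $1$. Hence $JL(\pi)$ is cuspidal, and the cases of Lem.\ \ref{lem:rigid} that we use reduce to Thm.\ \ref{thm:JS} and the injectivity of $JL$. Moreover, $\pi_v$ is cohomological at the split archimedean places by \cite[Lem.\ 3.14]{clozel}. At the others it is induced from a finite-dimensional representation of a product of copies of the connected group $GL_1(\HH)$, as in the proof of Cor.\ \ref{cor:JL}(i). It is then cohomological by \cite[III, Thm.\ 3.3]{bowa}. This gives the required cases of Lem.\ \ref{lem:coh}.
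\end{rem}

\end{document}
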